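\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\capMMTC}{\mathrm{CapMMTC}}
\newcommand{\caprMMTC}{\mathrm{CapRMMTC}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Constant Factor Approximation for\\ Capacitated Min-Max Tree Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capacitated Min-Max Tree Cover asks for $k$ trees that cover the vertices of a
weighted graph, each responsible for at most $\lambda$ vertices, so that the
longest tree is as short as possible. Das, Jain and Kumar gave constant factor
approximations for this problem and its rooted version. We give a short,
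self-contained proof of both results, which also lowers the factors from
several hundred to $40+\eps$ and $41+\eps$. The algorithm tours a minimum
spanning tree, uses one maximum matching to give every segment of the tour
enough vertices, and cuts the resulting list after every $\lambda$ entries. The
analysis shows that the output trees touch distinct trees of an optimal
solution. This bounds their number and also provides their roots.
\end{abstract}

\section{Introduction}

Suppose that $k$ vehicles must deliver one parcel to each client in a road
network, that a vehicle holds $\lambda$ parcels, and that the longest route
should be short. Up to a factor of two, routes can be replaced by trees, and we
arrive at a capacitated tree cover problem. Both the number of vehicles and
their capacity are hard limits. If there are $k\lambda$ clients, every vehicle
must be full, including those sent to thinly populated parts of the network.
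Das, Jain and Kumar~\cite{DJK} proved that a constant factor approximation is
possible nonetheless. This paper gives a simpler proof of their result.

\subsection{Notations and Preliminaries}

The input is an $n$-vertex graph $G=(V,E)$ with lengths
$\ell:E\to\mathbb{R}_{\ge0}$ and positive integers $k,\lambda\le n$. We write
$\ell(H)$ for the total length of a subgraph $H$, and $d(X,Y)$ for the shortest
path distance between the closest vertices of $X$ and $Y$. Two subgraphs or
walks \emph{meet} if they have a common vertex. A \emph{tour} of a tree is a
closed walk that uses each of its edges exactly twice.

\begin{definition}[$\capMMTC$]
A \emph{solution} consists of trees $T_1,\dots,T_k$ in $G$ and a partition of
$V$ into possibly empty sets $\cov(T_i)\subseteq V(T_i)$ of size at most
$\lambda$. We say that $T_i$ \emph{covers} $\cov(T_i)$. The trees may overlap.
The cost to be minimized is $\max_i\ell(T_i)$, and $\OPT$ denotes its minimum.
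\end{definition}

\begin{definition}[$\caprMMTC$]
In the rooted version, distinct vertices $r_1,\dots,r_k$ are given as well, and
$T_i$ must contain $r_i$.
\end{definition}

We assume that a solution exists. Besides algorithms for shortest paths,
minimum spanning trees and bipartite matchings, we use only Hall's theorem and
the fact that a maximum matching has no augmenting path.

\subsection{Our Contribution}

Fix any $\eps>0$.

\begin{theorem}\label{thm:unrooted}
$\capMMTC$ can be approximated within a factor $40+\eps$ in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:rooted}
$\caprMMTC$ can be approximated within a factor $41+\eps$ in polynomial time.
\end{theorem}

These are the two main theorems of~\cite{DJK}, whose arXiv version states
factors of at most $300$. That proof calls on Garg's $k$-MST
algorithm~\cite{Garg}, the tree cover algorithm of Khani and
Salavatipour~\cite{KS}, and Karaganis's theorem on Hamiltonian paths in the cube
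of a graph~\cite{Kar}. It rebuilds the trees in a Hall violator repeatedly,
merges and splits the resulting trees in two rounds, and needs a second
rebuilding loop for the roots. Our proof uses none of the three results and
neither loop. We prove Theorem~\ref{thm:unrooted} in Section~\ref{sec:cap} and
Theorem~\ref{thm:rooted} in Section~\ref{sec:rooted}.

\subsection{Related Work}

Without capacities, Even et al.~\cite{EGKRS} and Arkin et al.~\cite{AHL}
obtained the factor $4$, which Khani and Salavatipour~\cite{KS} lowered to $3$
in the unrooted case. With capacities, Guttmann-Beck and Hassin~\cite{GH}
obtained $2k-1$ when $n=k\lambda$. We know of no constant factor proof for the
capacitated problem other than that of~\cite{DJK}.

Several of our ingredients are borrowed. From~\cite{DJK} we keep the ideas of
greedily extracting short trees with a fixed fraction of $\lambda$ vertices,
matching them to the rest of the graph, and padding with dummies where the
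matching fails. Bounding a minimum spanning tree by $(2k-1)\OPT$ and matching
trees to roots are ideas of Even et al.~\cite{EGKRS}. Cutting a tour by length
goes back to Frederickson, Hecht and Kim~\cite{FHK}, and cutting it by load to
Haimovich and Rinnooy Kan~\cite{HR}. Lemma~\ref{lem:gw} is the prize-collecting
guarantee of Goemans and Williamson~\cite{GW}, in the form used in~\cite{CRW}.
We include a proof in the local ratio style of~\cite{BR,Gut}. Using that
guarantee to find short trees with many vertices is an idea of Blum, Ravi and
Vempala~\cite{BRV}.

\subsection{High Level Ideas and Techniques}

List the vertices along a tour of a minimum spanning tree and cut the list after
every $\lambda$ entries. This respects the capacity and uses as few trees as
possible, but $\lambda$ consecutive vertices may be spread over a long part of
the tour. To prevent this, we divide the tour into segments of length
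$\Theta(\OPT)$ and give each segment a nearby \emph{pack}, a set of
$\lceil\lambda/3\rceil$ vertices lying in a short tree. A segment for which no
pack is available receives as many dummies. Any $\lambda$ consecutive entries
then come from at most four consecutive segments.

What needs proof is that the dummies do not create too many trees. The key
observation is that the spanning tree bound of Even et al.\ holds
\emph{locally}: any $s$ segments meet at least $s$ optimal trees
(Lemma~\ref{lem:local}). Each segment therefore has an optimal tree of its own,
and this lets us find room for all dummies inside the optimal solution
(Lemma~\ref{lem:charge}). The tour is computed once and never repaired, and it
also supplies the order in which the list is cut.

\section{Capacitated Min-Max Tree Cover}\label{sec:cap}

Both main theorems follow from the next statement, in which $\tau\ge0$ is a
guess for $\OPT$.

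\begin{theorem}\label{thm:main}
Let $G$ be connected, with every edge of length at most $\tau$. Given $G$,
$\lambda$ and $\tau$, one can find in polynomial time a solution
$T_1,\dots,T_t$ of cost at most $40\tau$ with the following property. For every
solution $O_1,\dots,O_k$ of cost at most $\tau$, there is an injection
$\psi:\{1,\dots,t\}\to\{1,\dots,k\}$ such that each $T_i$ meets $O_{\psi(i)}$.
In particular, $t\le k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
Put $\gamma=1+\eps/41$. Try $\tau=0$ and $\tau=\gamma^j\ell(e)$ for all $e\in E$
and $0\le j\le\lceil\log_\gamma n\rceil$. If $\OPT>0$, the longest edge $e$ of
an optimal solution satisfies $\ell(e)\le\OPT\le n\ell(e)$. So some guess lies
in $[\OPT,\gamma\OPT]$.

For each guess, delete the edges longer than $\tau$ and apply
Theorem~\ref{thm:main} to each component. When $\tau\ge\OPT$, every optimal tree
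lies within one component, so we get at most $k$ trees in total. Return the
cheapest outcome with at most $k$ trees, adding one-vertex trees that cover
nothing if there are fewer than $k$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}, using three steps
$\mathcal A$, $\mathcal B$ and $\mathcal C$. For the analysis, fix a solution
$O_1,\dots,O_k$ of cost at most $\tau$ and call its trees \emph{reference
trees}. Set $q=\lceil\lambda/3\rceil$, so that
\[
3q-2\le\lambda\le3q .
\]

\subsection{Algorithm $\mathcal A$: Extracting packs}

Given prizes $\pi:V\to\mathbb{R}_{\ge0}$, let $\pi(F)$ be the total prize of the
vertices of a tree $F$. A reader who knows the following lemma can skip its
proof.

\begin{lemma}[Goemans and Williamson]\label{lem:gw}
Given non-negative lengths and prizes and a root vertex $r$, one can find in
polynomial time a tree $F$ containing $r$ such that
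\begin{equation}\label{eq:gw}
2\pi(F)-\ell(F)\ \ge\ 2\bigl(\pi(O)-\ell(O)\bigr)
\qquad\text{for every tree $O$ containing $r$.}
\end{equation}
\end{lemma}

\begin{proof}
The algorithm is recursive. Let $A$ be the set of vertices other than $r$ that
have positive prize. If $A$ is empty, return the tree $\{r\}$.

If some edge has length zero, contract it, adding the prizes of its ends and
discarding loops. Recurse, and expand the edge again in the returned tree. This
preserves the length and prize of that tree. Every $O$ contracts to a connected
subgraph with no greater length and no smaller prize, so \eqref{eq:gw} holds.

Otherwise, subtract $\delta$ from the prize of each vertex in $A$ and
$\delta|e\cap A|$ from the length of each edge $e$, where $\delta>0$ is as large
as non-negativity allows. Recurse to get $F$, and repeatedly delete leaves of
$F$ outside $A\cup\{r\}$. These have prize zero, so \eqref{eq:gw} still holds
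for the reduced lengths and prizes. Restoring the original values adds
\[
\delta\sum_{v\in A\cap V(F)}(2-\deg_F v)
\qquad\text{and}\qquad
2\delta\sum_{v\in A\cap V(O)}(1-\deg_O v)
\]
to the left and right sides of \eqref{eq:gw}, respectively. The first sum is
non-negative, because $\sum_{v\in V(F)\setminus\{r\}}(2-\deg_Fv)=\deg_Fr\ge0$
and the vertices of $F$ outside $A\cup\{r\}$ have degree at least two. The
second has no positive term, because $O$ is connected and contains $r\notin A$.
This proves \eqref{eq:gw}.

No step increases $|A|$, and each subtraction either decreases $|A|$ or is
followed by a contraction. Hence there are $O(n)$ steps.
\end{proof}

\begin{lemma}\label{lem:packs}
One can find in polynomial time disjoint sets of exactly $q$ vertices, called
\emph{packs}, and for each pack a tree of length at most $4\tau$ containing it,
such that every tree of length at most $\tau$ contains at most $2q-2$ unpacked
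vertices.
\end{lemma}

\begin{proof}
If $q=1$ or $\tau=0$, any $q$ vertices lie in a tree of length zero, and we form
as many packs as possible. Otherwise, give each unpacked vertex the prize
$p=\tau/(q-1)$ and all other vertices the prize zero. Apply Lemma~\ref{lem:gw}
with every root.

Suppose that some returned tree $F$ has $2\pi(F)-\ell(F)\ge2pq$. If $F$ contains
$f$ unpacked vertices, then $f\ge q$ and $\ell(F)\le2pf$. On a tour of $F$, mark
one visit to each of these vertices. The marks divide the tour into $f$ gaps of
average length at most $4p$. Some $q-1$ cyclically consecutive gaps therefore
have total length at most $4p(q-1)=4\tau$. They form a walk through $q$ marked
vertices. Make these vertices a pack, update the prizes, and repeat.

When no such $F$ is returned, \eqref{eq:gw} shows that every tree $O$ with
$\ell(O)\le\tau$ has $\pi(O)<pq+\tau=p(2q-1)$, as required.
\end{proof}

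\subsection{Algorithm $\mathcal B$: Matching packs to segments of a tour}

Let $M$ be a minimum spanning tree of $G$. Follow a tour of $M$, ending the
current \emph{segment} as soon as its length exceeds $4\tau$ and starting the
next one at the same vertex. This gives walks $W_1,\dots,W_s$ that together
visit all of $V$. Each has length at most $5\tau$, and all but possibly the last
are longer than $4\tau$. (If $M$ is a single vertex, that vertex is the only
segment.)

\begin{lemma}\label{lem:local}
There is an injection $\varphi$ from the segments to the reference trees such
that each segment $W$ meets $\varphi(W)$.
\end{lemma}

\begin{proof}
Let $S$ be a set of segments, and let $m$ be the number of reference trees that
meet a segment in $S$. By Hall's theorem it suffices to show that $m\ge|S|$.
This is clear for $|S|\le1$. For $|S|\ge2$, let $D$ be the set of edges used by
the segments in $S$. The tour uses each edge only twice, so
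$\ell(D)>2\tau(|S|-1)$.

Delete $D$ from $M$ and add the $m$ reference trees. Each component of $M-D$
contains an end of an edge in $D$, and hence meets one of these trees. The
resulting graph thus has at most $m$ components, and at most $m-1$ further edges
of $G$, each of length at most $\tau$, make it connected. Since $M$ is a minimum
spanning tree, we have added at least as much length as we deleted. Therefore
\[
2\tau(|S|-1)<\ell(D)\le m\tau+(m-1)\tau\le2\tau m ,
\]
which gives $m\ge|S|$.
\end{proof}

Call a segment $W$ and a pack $P$ \emph{adjacent} if $d(W,P)\le\tau$, and
compute a maximum matching in this bipartite graph. For each segment $W_j$,
build a connected subgraph $H_j$ and a set $I_j$ of \emph{items} as follows.
\begin{itemize}
\item If $W_j$ is matched to $P$, put $P$ into $I_j$. Let $H_j$ be the union of
$W_j$, a shortest path from $W_j$ to $P$, and the tree of $P$.
\item If $W_j$ is unmatched, put $q$ new \emph{dummy} items into $I_j$ and let
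$H_j=W_j$.
\end{itemize}
In either case, call these $q$ items the \emph{core} of $W_j$. Finally, add each
vertex that is in no core to one set $I_j$ whose segment $W_j$ visits it.

Every vertex now belongs to exactly one $I_j$ and lies in the corresponding
$H_j$. Moreover,
\begin{equation}\label{eq:groups}
|I_j|\ge q,\qquad \ell(H_j)\le5\tau+\tau+4\tau=10\tau,\qquad
H_j\text{ meets }H_{j+1}\ \ (j<s).
\end{equation}

\begin{lemma}\label{lem:charge}
The items can be charged to reference trees so that each tree is charged at most
$\lambda$ items, and each item of $I_j$ is charged to a tree that meets $H_j$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the unmatched segments and all segments reachable from them
by alternating paths. There is no augmenting path, so every pack adjacent to a
segment in $Z$ is matched, and its partner is in $Z$. Charge the items by two
rules.
\begin{enumerate}
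\item The core of each $W\in Z$ is charged to $\varphi(W)$.
\item Every other item is a vertex, and is charged to the reference tree that
covers it.
\end{enumerate}
Under either rule, an item of $I_j$ goes to a tree that meets $H_j$. A tree
outside $\varphi(Z)$ is charged only vertices that it covers, so at most
$\lambda$ items.

Now let $O=\varphi(W)$ with $W\in Z$. Since $O$ meets $W$ and $\ell(O)\le\tau$,
every pack with a vertex in $O$ is adjacent to $W$. Such a pack is the core of a
segment in $Z$, and so falls under the first rule. Hence the second rule charges
$O$ only unpacked vertices, at most $2q-2$ of them by Lemma~\ref{lem:packs}. The
first rule charges it exactly $q$ items, as $\varphi$ is injective. The total is
at most $3q-2\le\lambda$.
\end{proof}

\subsection{Algorithm $\mathcal C$: Cutting the list into feasible trees}

List the items of $I_1$, then those of $I_2$, and so on. Cut the list into
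\emph{blocks} of exactly $\lambda$ consecutive items, except that the last block
may be smaller. For each block, output a spanning tree of the union of those
$H_j$ for which $I_j$ intersects the block. This tree covers the items of the
block that are not dummies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $I_j$ that intersect a block are consecutive. If there were five, the
block would contain three of them entirely and so have at least $3q+2>\lambda$
items. By \eqref{eq:groups}, the union above is therefore connected and has
length at most $40\tau$. Every vertex is covered exactly once, by a tree that
contains it, and no tree covers more than $\lambda$ vertices. There are at most
$2n$ segments and $2nq$ dummies, so the running time is polynomial.

Any $b\ge1$ blocks contain more than $(b-1)\lambda$ items. By
Lemma~\ref{lem:charge}, these items are charged to at least $b$ reference trees,
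each of which meets the output tree of one of the $b$ blocks. Hall's theorem now
gives the injection $\psi$.
\end{proof}

\section{Extension to Capacitated Rooted Tree Cover}\label{sec:rooted}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Try the same guesses $\tau$ as before, and compute the trees of
Theorem~\ref{thm:main} in all components. Look for a matching that gives each
tree a distinct root within distance $\tau$. If there is one, join each tree to
its root by a shortest path, and make each unused root a one-vertex tree that
covers nothing. This is a rooted solution of cost at most $41\tau$. Return the
cheapest solution found.

Suppose that $\tau\ge\OPT$, and take an optimal rooted solution as the reference
in each component. Then $T_i$ meets $O_{\psi(i)}$, which has length at most
$\tau$ and contains $r_{\psi(i)}$. So $\psi$ provides the required matching.
\end{proof}

One may also insist that each root be covered by its own tree. For $\lambda=1$
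this is trivial. Otherwise, run Section~\ref{sec:cap} with capacity $\lambda-1$,
allowing only non-roots as members of packs and as items, and counting only
non-roots as unpacked. The reference trees still contain every vertex, so
Lemma~\ref{lem:local} is unaffected. Each covers at most $\lambda-1$ non-roots,
so the remaining proofs apply as written. Every output tree then has room for
its root.

\section{Conclusion}

One tour of a minimum spanning tree, supplemented through one matching, yields a
constant factor for $\capMMTC$. A second matching handles the roots.

The constants improve if one is willing to cite Garg's theorem~\cite{Garg}: for
any $h$, a tree with at least $h$ vertices and at most twice the least possible
length can be found in polynomial time. Set $q=\lceil\lambda/2\rceil$, attach
$n$ leaves to each unpacked vertex by edges of length zero, and take $h=qn+1$.
This approximates the shortest tree with $q$ unpacked vertices within a factor
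of two. We can thus extract packs lying in trees of length at most $2\tau$ until
each reference tree contains at most $q-1$ unpacked vertices. The charge in
Lemma~\ref{lem:charge} becomes $2q-1\le\lambda$, each $H_j$ has length at most
$8\tau$, and a block intersects at most three sets $I_j$. The factors become
$24+\eps$ and $25+\eps$. It remains open how closely they can approach the
factors known without capacities.

\begin{thebibliography}{99}

\bibitem{AHL} E.~M. Arkin, R.~Hassin and A.~Levin.
Approximations for minimum and min-max vehicle routing problems.
\emph{J. Algorithms} 59, 2006.

\bibitem{BR} R.~Bar-Yehuda and D.~Rawitz.
On the equivalence between the primal-dual schema and the local ratio technique.
\emph{SIAM J. Discrete Math.} 19, 2005.

\bibitem{BRV} A.~Blum, R.~Ravi and S.~Vempala.
A constant-factor approximation algorithm for the $k$-MST problem.
\emph{J. Comput. System Sci.} 58, 1999.

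\bibitem{CRW} F.~A. Chudak, T.~Roughgarden and D.~P. Williamson.
Approximate $k$-MSTs and $k$-Steiner trees via the primal-dual method and
Lagrangean relaxation. \emph{Math. Program.} 100, 2004.

\bibitem{DJK} S.~Das, L.~Jain and N.~Kumar.
A constant factor approximation for capacitated min-max tree cover.
\emph{APPROX/RANDOM 2020}, LIPIcs 176, 55:1--55:13. arXiv:1907.08304.

\bibitem{EGKRS} G.~Even, N.~Garg, J.~K\"onemann, R.~Ravi and A.~Sinha.
Min-max tree covers of graphs. \emph{Oper. Res. Lett.} 32, 2004.

\bibitem{FHK} G.~N. Frederickson, M.~S. Hecht and C.~E. Kim.
Approximation algorithms for some routing problems.
\emph{SIAM J. Comput.} 7, 1978.

\bibitem{Garg} N.~Garg.
Saving an epsilon: a 2-approximation for the $k$-MST problem in graphs.
\emph{STOC}, 2005.

\bibitem{GW} M.~X. Goemans and D.~P. Williamson.
A general approximation technique for constrained forest problems.
\emph{SIAM J. Comput.} 24, 1995.

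\bibitem{Gut} S.~Gutner.
Elementary approximation algorithms for prize collecting Steiner tree problems.
\emph{Inform. Process. Lett.} 107, 2008.

\bibitem{GH} N.~Guttmann-Beck and R.~Hassin.
Approximation algorithms for min-max tree partition.
\emph{J. Algorithms} 24, 1997.

\bibitem{HR} M.~Haimovich and A.~H.~G. Rinnooy Kan.
Bounds and heuristics for capacitated routing problems.
\emph{Math. Oper. Res.} 10, 1985.

\bibitem{Kar} J.~J. Karaganis.
On the cube of a graph. \emph{Canad. Math. Bull.} 11, 1968.

\bibitem{KS} M.~R. Khani and M.~R. Salavatipour.
Improved approximation algorithms for the min-max tree cover and bounded tree
cover problems. \emph{Algorithmica} 69, 2014.

\end{thebibliography}

\end{document}
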